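\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmI}{Theorem I}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\bC}{\mathbb C}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\td}{\operatorname{tr.deg}}
\newcommand{\Ass}{\operatorname{Ass}}

\begin{document}

\title{On the Dutta--Gupta--Onoda criterion for finite generation:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a two-dimensional complete Noetherian local domain whose residue
field has finite index in its algebraic closure, and let $A\supseteq R$ be a
Krull domain of transcendence degree one over $R$. Dutta, Gupta and Onoda gave
a criterion for the finite generation of $A$ in terms of the prime divisors of
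a single element of $R$. We prove their criterion from textbook results, by
working at one maximal ideal of $A$ at a time. The finite generation theorems
over one-dimensional rings, on which the original proof rests, are not needed.
\end{abstract}

\section{Introduction}

Let $R$ be a Noetherian domain and $A\supseteq R$ a Noetherian domain of
transcendence degree one over $R$. When is $A$ finitely generated over $R$?
Eakin \cite[p.~79]{Ea} showed that this can fail for a subalgebra of $R[X]$
with $R=\bC[t]$. Dutta and Onoda \cite[Theorem 4.2]{DO} proved that there is
no such example over $\bC[[t]]$. Over $\bC[[u,v]]$ there is one again, due to
Dutta, Gupta and Onoda \cite[Example 4.4]{DGO}. Their main theorem
\cite[Theorem 3.6]{DGO} identifies a fibre condition which restores finite
generation.

\begin{thmI}
Let $(R,\m)$ be a complete Noetherian local domain of dimension two, with
residue field $k$ such that $[\bar k:k]<\infty$. Let $A\supseteq R$ be a Krull
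domain with $\td_RA=1$, let $0\ne\pi\in\m$, and put $\Delta=\Ass_A(A/\pi A)$.
Assume that $A[\pi^{-1}]$ is finitely generated over $R[\pi^{-1}]$ and that
$\hgt(P\cap R)=1$ for all $P\in\Delta$. Consider the condition
\begin{equation}\label{fibre}
\td_{R/(P\cap R)}A/P>0\quad\text{for all }P\in\Delta .
\end{equation}
The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $A$ is a finitely generated $R$-algebra.
\item[\rm(ii)] \eqref{fibre} holds and $A$ is Noetherian.
\item[\rm(iii)] \eqref{fibre} holds and $A/\pi A$ is Noetherian.
\item[\rm(iv)] \eqref{fibre} holds and $A/P$ is Noetherian for all
$P\in\Delta$.
\end{enumerate}
\end{thmI}

This note gives a short proof of Theorem I. It also recovers the two
consequences for Noetherian, possibly non-normal, algebras
\cite[Corollaries 3.7 and 3.8]{DGO}. The second of these is the theorem stated
in the introduction of \cite{DGO}.

The substance of Theorem I is (iv) $\Rightarrow$ (i). In \cite{DGO}, two
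theorems of \cite{DO} over discrete valuation rings are first extended to more
general one-dimensional base rings. They are then used to prove finite
generation, in turn, for $A[f^{-1}]$ with $0\neq f\in\m$, for the generic
fibre of each $A/P$, for each $A/P$, and for $A/\pi A$. Finally, a comparison
of completions \cite[Proposition 5.1]{DGO} and Onoda's local-global theorem
\cite[Theorem 2.20]{O} give the result for $A$.

We observe that the comparison of completions can be made at once, without
proving that any of these intermediate rings is finitely generated. At a
maximal ideal $M\supseteq P$ it requires a lower bound for $\hgt(M/P)$, and the
finite generation of $A/M$ as a field. The bound could fail in only one
numerical case, which the completeness of $R$ excludes (Lemma \ref{height}).
The assertion on $A/M$ follows from the bound (Lemma \ref{choice}). The
local-global theorem is not needed either, because the passage from $M$ to a
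neighbourhood of $M$ amounts to clearing denominators in one finitely generated
ideal.

The individual devices have earlier sources. The comparison of completions
comes from the analytic proof of Zariski's Main Theorem (see \cite[\S37]{N}),
and we arrange it as in \cite[Proposition 5.1]{DGO}, which in turn follows
Onoda. For earlier finite generation criteria based on dimension conditions,
see \cite{OY} and \cite{O}. The finiteness argument inside Lemma \ref{height}
occurs, for another purpose, in \cite[Lemma 3.10]{DGO}. Lemma \ref{krull} is
taken from the proof of the Mori--Nishimura theorem \cite[Theorem 12.7]{M}.
Our contribution is the shortcut provided by Lemmas \ref{height} and
\ref{choice}. No result of \cite{DGO}, \cite{DO}, \cite{O} or \cite{OY} is
assumed.

Section 2 lists the standard facts that we use. Section 3 contains the proof of
Theorem I, followed by the two corollaries.

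\section{Preliminaries}

All rings are commutative with unity. From now on, $(R,\m)$ and $k$ are as in
Theorem I, and $\pi$ is a nonzero element of $\m$. We write $A_f$ for
$A[f^{-1}]$ and $k(P)$ for the residue field at a prime ideal $P$. For $A_\pi$,
finite generation over $R_\pi$ and over $R$ are the same condition.

\smallskip

\noindent{\bf Definition.} A prime ideal $P$ of a domain $A\supseteq R$ is
\emph{admissible} if $\hgt(P\cap R)=1$ and $\td_{R/(P\cap R)}A/P>0$.

\smallskip

Being complete, $R$ is excellent \cite[(34.B)]{Ma}. We use this through the
following statements; see \cite[Theorems 15.5 and 15.6]{M} for (1) and
\cite[Theorems 78 and 79]{Ma} for (2).

\begin{thm}\label{exc}
Let $B$ be a domain containing $R$, let $N$ be a prime ideal of $B$, and put
$\q=N\cap R$.
\begin{enumerate}
\item[\rm(1)] $\hgt N+\td_{R/\q}B/N\le\hgt\q+\td_RB$, with equality if $B$ is
finitely generated over $R$.
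\item[\rm(2)] If $B$ is finitely generated over $R$, then its normalisation is
a finite $B$-module. If in addition $B$ is normal, then the completion of $B_N$
is a domain.
\end{enumerate}
\end{thm}

The next statement is part of the Krull--Akizuki theorem
\cite[Theorem 11.7]{M}.

\begin{thm}\label{KA}
Let $C$ be a one-dimensional Noetherian domain, and let $D\supseteq C$ be a
subring of a finite extension of the field of fractions of $C$. Then $D/J$ has
finite length over $C$ for each nonzero ideal $J$ of $D$.
\end{thm}

We need two facts on completions; see \cite[Theorem 8.4]{M} and
\cite[Tags 05GG and 05GH]{St}.

\begin{lem}\label{compl}
Let $I$ be an ideal of a ring $C$.
\begin{enumerate}
\item[\rm(1)] If $C$ is $I$-adically complete and $E$ is a $C$-module with
$\bigcap_nI^nE=0$, then any finite subset of $E$ whose image generates $E/IE$
generates $E$.
\item[\rm(2)] If $I$ is finitely generated and $C/I$ is Noetherian, then the
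$I$-adic completion $C^*$ of $C$ is Noetherian and $I$-adically complete, and
$C^*/IC^*=C/I$.
\end{enumerate}
\end{lem}

Finite generation is local for the Zariski topology \cite[Tag 00EP]{St}, and it
descends along integral extensions by the Artin--Tate lemma
\cite[Proposition 7.8]{AM}:

\begin{lem}\label{fg}
A domain $A\supseteq R$ is finitely generated over $R$ in each of the following
cases.
\begin{enumerate}
\item[\rm(1)] For each maximal ideal $M$ of $A$ there is $f\in A\setminus M$
such that $A_f$ is finitely generated over $R$.
\item[\rm(2)] Some integral extension of $A$ is finitely generated over $R$.
\end{enumerate}
\end{lem}

The following result \cite[(33.11)]{N} is used only for the corollaries.

\begin{lem}\label{contr}
Let $A\supseteq R$ be a Noetherian domain with normalisation $\bar A$. Every
minimal prime ideal of $\pi\bar A$ contracts to a member of $\Ass_A(A/\pi A)$.
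\end{lem}

If $A$ is a Krull domain, then $\Ass_A(A/\pi A)$ is the finite set of minimal
prime ideals of $\pi A$. These have height one, and $\pi A$ is an intersection
of symbolic powers of them.

\begin{lem}\label{krull}
Let $A\supseteq R$ be a Krull domain. If $A/P$ is Noetherian for each minimal
prime ideal $P$ of $\pi A$, then $A/\pi A$ is Noetherian.
\end{lem}

\begin{proof}
Fix such a $P$. By the approximation theorem \cite[Theorem 12.6]{M}, some
element $z$ of the field of fractions has valuation $-1$ at $P$ and nonnegative
valuation at every other prime of height one. Multiplication by $z^j$ embeds
$P^{(j)}/P^{(j+1)}$ in $A/P$. Hence every $A/P^{(e)}$ is a Noetherian
$A$-module, and $A/\pi A$ embeds in a finite product of such modules.
\end{proof}

\section{Main Results}

Let $A\supseteq R$ be a domain and $M$ a maximal ideal of $A$. We shall compare
$A$ with finitely generated $R$-subalgebras $B$ such that
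\begin{equation}\label{star}
B_\pi=A_\pi,\qquad NA=M,\qquad k(N)=A/M,\qquad\text{where }N=M\cap B.
\end{equation}
Each of these three conditions survives when $B$ is enlarged inside $A$. We
begin with the comparison itself.

\begin{prop}\label{zmt}
Suppose that $\pi\in M$ and that $A/\pi A$ is Noetherian. Let $B$ be a normal
finitely generated $R$-subalgebra of $A$ which satisfies \eqref{star} and
\[
\hgt N\le\hgt(M/\pi A)+1 .
\]
Then $A_f=B_f$ for some $f\in B\setminus N$.
\end{prop}

\begin{proof}
Let $A^*=\varprojlim A_M/\pi^nA_M$. By Lemma \ref{compl}(2), $A^*$ is a
Noetherian local ring with $A^*/\pi A^*=A_M/\pi A_M$. In the domain $A_M$, the
relation $\pi a\in\pi^{n+1}A_M$ implies $a\in\pi^nA_M$, so $\pi$ is a
nonzerodivisor of $A^*$. Therefore
\[
\dim A^*=\hgt(M/\pi A)+1\ge\dim B_N .
\]
Let $\widehat B$ and $\widehat A$ be the completions of $B_N$ and $A^*$ at
their maximal ideals. By \eqref{star} we have $\widehat A/N\widehat A=k(N)$, so
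the natural map $\widehat B\to\widehat A$ is surjective by Lemma
\ref{compl}(1). It is then an isomorphism, because $\widehat B$ is a domain
(Theorem \ref{exc}(2)) and $\dim\widehat A\ge\dim\widehat B$. It follows that
\[
\pi A\cap B\subseteq\pi\widehat B\cap B_N=\pi B_N .
\]
The ideal $\pi A\cap B$ of $B$ is finitely generated, so
$f(\pi A\cap B)\subseteq\pi B$ for some $f\in B\setminus N$. Thus
$\pi A_f\cap B_f=\pi B_f$, which says that multiplication by $\pi$ is injective
on $A_f/B_f$. But each element of $A_f/B_f$ is killed by a power of $\pi$,
since $A_\pi=B_\pi$. Hence $A_f=B_f$.
\end{proof}

The next two lemmas supply the height bound and the subalgebra.

\begin{lem}\label{height}
Let $A\supseteq R$ be a domain with $\td_RA=1$, let $P$ be an admissible prime
ideal such that $A/P$ is Noetherian, and let $M\supseteq P$ be a maximal ideal.
Let $B$ be an $R$-subalgebra of $A$, and put $N=M\cap B$. If $A/M$ is algebraic
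over $k(N)$, then
\[
\hgt N\le\hgt(M/P)+1 .
\]
\end{lem}

\begin{proof}
Put $\q=M\cap R$, $h=\hgt(M/P)$ and $r=\td_{R/\q}A/M$. Theorem \ref{exc}(1)
gives $\hgt N\le\hgt\q+1-r$, so it suffices to show that $\hgt\q\le h+r$. If
$h=0$, then $M=P$, and this holds because $P$ is admissible. As $\dim R=2$, the
only remaining case in which it could fail is
\[
h=1,\qquad r=0,\qquad\q=\m .
\]
In that case $D=A_M/PA_M$ is a one-dimensional Noetherian local domain. Its
residue field is algebraic over $k$, hence finite over $k$. The ideal $\m D$ is
proper, and it is nonzero because $P\cap R\ne\m$. So $D/\m D$ is
finite-dimensional over $k$, and $\bigcap_n\m^nD=0$ by Krull's intersection
theorem. Since $R$ is complete, Lemma \ref{compl}(1) shows that $D$ is a finite
$R$-module. This is impossible, as $A/P\subseteq D$ contains an element
transcendental over $R/(P\cap R)$.
\end{proof}

\begin{lem}\label{choice}
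Let $A$, $P$ and $M$ be as in Lemma \ref{height}. If the $R$-algebra $A_\pi$
and the ideal $M$ are finitely generated, then some finitely generated
$R$-subalgebra $B$ of $A$ satisfies \eqref{star}.
\end{lem}

\begin{proof}
Put $h=\hgt(M/P)$ and take a chain of prime ideals
\[
0=P_0\subsetneq P_1=P\subsetneq\dots\subsetneq P_{h+1}=M .
\]
Choose a finitely generated $B\subseteq A$ with $B_\pi=A_\pi$. Enlarge it to
contain generators of $M$, an element of each $P_{i+1}\setminus P_i$, and lifts
of a transcendence basis of $A/M$ over $k(M\cap R)$; such a basis is finite by
Theorem \ref{exc}(1). Then $NA=M$, and the primes $Q_i=P_i\cap B$ form a
strictly increasing chain of length $h+1$ ending at $N$. Since
$\hgt N\le h+1$ by Lemma \ref{height}, we have $\hgt(Q_{i+1}/Q_i)=1$ for
every $i$.

Now $k(P_0)=k(Q_0)$. If $k(P_i)$ is finite over $k(Q_i)$, then Theorem
\ref{KA}, applied to
\[
(B/Q_i)_{Q_{i+1}}\subseteq(A/P_i)_{P_{i+1}}
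\]
and the maximal ideal of the larger ring, shows that $k(P_{i+1})$ is finite
over $k(Q_{i+1})$. By induction, $A/M$ is finite over $k(N)$. Adjoining to $B$
lifts of a basis of this extension, we obtain \eqref{star}.
\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorem I]
(i) $\Rightarrow$ (ii). The ring $A$ is Noetherian. For $P\in\Delta$ we have
$\hgt P=\hgt(P\cap R)=1$, so $\td_{R/(P\cap R)}A/P=1$ by Theorem \ref{exc}(1).

\smallskip

(ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv). Quotients of Noetherian rings are
Noetherian.

\smallskip

(iv) $\Rightarrow$ (i). We check the condition of Lemma \ref{fg}(1) at a
maximal ideal $M$ of $A$. If $\pi\notin M$, take $f=\pi$. Otherwise $M$
contains some $P\in\Delta$, and $P$ is admissible. By Lemma \ref{krull},
$A/\pi A$ is Noetherian, so $M$ is finitely generated. Lemma \ref{choice} gives
a finitely generated subalgebra $B$ satisfying \eqref{star}. Its normalisation
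lies in the normal domain $A$ and is finitely generated by Theorem
\ref{exc}(2), so we may assume that $B$ is normal. By Lemma \ref{height},
\[
\hgt N\le\hgt(M/P)+1\le\hgt(M/\pi A)+1 .
\]
Proposition \ref{zmt} now gives $f\notin M$ such that $A_f=B_f$, and this ring
is finitely generated over $R$.
\end{proof}

When $A$ is not normal, the normalisation of $B$ need not lie in $A$. Adjoining
it to $A$ yields \cite[Corollary 3.7]{DGO}.

\begin{cor}\label{noeth}
Let $A\supseteq R$ be a Noetherian domain with $\td_RA=1$. If $A_\pi$ is
finitely generated over $R$ and every member of $\Ass_A(A/\pi A)$ is
admissible, then $A$ is finitely generated over $R$.
\end{cor}

\begin{proof}
Let $\bar M$ be a maximal ideal of the normalisation $\bar A$ of $A$. By the
two parts of Lemma \ref{fg}, it suffices to find $f\in\bar A\setminus\bar M$
such that $\bar A_f$ is finitely generated over $R$. If $\pi\notin\bar M$, then
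$f=\pi$ works by Theorem \ref{exc}(2). Otherwise choose a minimal prime ideal
$\bar P\subseteq\bar M$ of $\pi\bar A$. Then $M=\bar M\cap A$ is maximal, and
$P=\bar P\cap A$ is admissible by Lemma \ref{contr}. Take $B$ as in Lemma
\ref{choice}.

Let $B'$ be the normalisation of $B$, and put $A'=A[B']\subseteq\bar A$. Then
$A'$ is finite over $A$, hence Noetherian, and $A'_\pi=B'_\pi$. The ideal
$M'=\bar M\cap A'$ is maximal, and $P'=\bar P\cap A'$ is admissible because it
lies over $P$. Put $N'=M'\cap B'$. Since $A/NA=k(N)$, the nonzero ring
$A'/N'A'$ is a quotient of
\[
A\otimes_B(B'/N')=k(N)\otimes_{B/N}(B'/N')=k(N'),
\]
where the last equality holds because the domain $B'/N'$ is integral over
$B/N$. Thus $N'A'=M'$ and $k(N')=A'/M'$, so \eqref{star} holds for
$B'\subseteq A'$ and $M'$. Lemma \ref{height} gives
$\hgt N'\le\hgt(M'/P')+1\le\hgt(M'/\pi A')+1$. By Proposition \ref{zmt},
$A'_f=B'_f$ for some $f\in B'\setminus\bar M$. This finitely generated
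$R$-algebra is normal, so it equals $\bar A_f$.
\end{proof}

Finally we obtain the statement for flat algebras \cite[Corollary 3.8]{DGO}.

\begin{cor}\label{flat}
Assume that $R$ is regular. Let $A$ be a Noetherian domain which is flat over
$R$, with $\td_RA=1$. If $A_\pi$ is finitely generated over $R_\pi$ and
$\td_{R/(P\cap R)}A/P>0$ for all $P\in\Ass_A(A/\pi A)$, then $A$ is finitely
generated over $R$.
\end{cor}

\begin{proof}
Let $P\in\Ass_A(A/\pi A)$. By flatness, an element of $R$ which is a
nonzerodivisor on $R/\pi R$ is a nonzerodivisor on $A/\pi A$, and so lies
outside $P$. By prime avoidance, $P\cap R$ is contained in an associated prime
of $R/\pi R$, and such a prime has height one since $R$ is regular. As
$\pi\in P\cap R$, we get $\hgt(P\cap R)=1$. So $P$ is admissible, and Corollary
\ref{noeth} applies.
\end{proof}

\end{document}
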